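# Fibering over the circle and the Singer conjecture for barycentric subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramidi, Okun and Schreve proved the Singer conjecture for the Davis manifold $P_L$ when $L$ is the barycentric subdivision of the boundary of a simplex, or of any triangulated odd-dimensional sphere. Their proof rests on universal skew fields for group rings. We give a short geometric proof. We show that for odd $n$ the manifold $P_{b\partial\Delta^n}$ fibers over the circle, by an explicit recursion using only elementary differential topology. The theorem then follows from textbook properties of $L^2$-Betti numbers.

## 1. Introduction

Let $L$ be a finite simplicial complex with vertex set $S$, regarded as a family of subsets of $S$ that includes $\emptyset$. For $x\in[-1,1]^S$ put $c(x)=\{s\in S:|x_s|<1\}$, and let
$$P_L=\{x\in[-1,1]^S : c(x)\in L\}.$$
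This is a connected cube complex in which every vertex has link $L$. If $L$ is flag, its universal cover is the Davis complex of the right-angled Coxeter group $W_L$ [D2]. If $L$ triangulates $S^{n-1}$, then $P_L$ is a closed topological $n$-manifold, since it is covered by open cones on $L$.

Write $b_i^{(2)}(X)$ for the $L^2$-Betti numbers of the universal cover of $X$, and $bK$ for the barycentric subdivision of $K$. We reprove the following case of the Singer conjecture.

**Theorem A** (Avramidi–Okun–Schreve [AOS1, Theorem 1.1]). *Suppose that either*

1. *$L=b\partial\Delta^n$, with $n$ arbitrary, or*
2. *$L=bK$, where $K$ is any triangulation of $S^{n-1}$ and $n$ is even.*

*Then $b_i^{(2)}(P_L)=0$ for all $i\ne n/2$.*

### Previous work

Davis and Okun proved the conjecture for all flag triangulations of $S^{n-1}$ with $n\le4$ [DO1], and for barycentric subdivisions with $n=6,8$ [DO2]. Theorem A was claimed in [O], but that argument has a gap, as noted in [AOS1].

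The only complete proof I know is that of [AOS1]. Its key step is an inequality for $L^2$-Betti numbers under removal of an edge of $L$. That step uses:

- residual torsion-free nilpotence of $\pi_1P_L$, via an embedding in a right-angled Artin group;
- Linnell skew fields, Hughes's uniqueness theorem, and the identification of skew-field Betti numbers with $L^2$-Betti numbers;
- universality of these skew fields, deduced from approximation theorems for homology growth.

The recent preprint [AOS2] proves a companion inequality for edge contractions, using branched covers and the same skew-field machinery.

### What is new

We replace all of this machinery by a geometric statement.

**Theorem B.** *Let $L$ be obtained from the complex $\{\emptyset\}$ by finitely many suspensions and edge subdivisions. If $\dim P_L$ is odd, then $P_L$ has a smooth structure in which it is a fiber bundle over the circle. In particular, $P_{b\partial\Delta^n}$ fibers over the circle for every odd $n$.*

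For $L=b\partial\Delta^3$, the introduction of [AOS1] observes that $L^2$-acyclicity can be deduced from the virtual fibering method of [JNW]. It adds that, as far as the authors know, this does not adapt to higher dimensions. To my knowledge Theorem B is new.

The idea is as follows. Suspending $L$ multiplies $P_L$ by a circle. Subdividing an edge blows up $P_L$ along a submanifold of codimension two. Each operation creates a new angular coordinate $u\in S^1$, and we replace the current map $f\colon P_L\to S^1$ by $f^k u$ with $k$ large.

Two ingredients come from earlier work, and each is reproved here in a few paragraphs. One is the passage to $b\partial\Delta^n$ by edge subdivisions (Lemma 3), which is due to Volodin [V] and was brought to this problem in [AOS1]. The other is the deletion of odd-dimensional barycenters (Proposition 4), from [DO2]. The relation between subdivisions and blow-ups is classical in toric geometry. The choice of a large $k$ imitates Thurston's construction of symplectic forms on bundles [T].

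## 2. Standard facts

Two properties of $P_L$ are immediate from the definition.

- **(P1)** $P_{L*J}=P_L\times P_J$.
- **(P2)** If $J\subset L$ is the full subcomplex on $T\subset S$, then each copy $P_J\times\{\varepsilon\}$, $\varepsilon\in\{\pm1\}^{S\setminus T}$, is a retract of $P_L$ by coordinate projection. In particular it is $\pi_1$-injective.

We use only the following facts about $L^2$-Betti numbers of finite connected CW complexes; see [L2, Chapter 1] and [DO1, §§2–3]. Call $X$ *$L^2$-acyclic* if all $b_i^{(2)}(X)$ vanish.

- **(F1)** The number $b_i^{(2)}$ is a homotopy invariant. It is at most the number of $i$-cells, and it is multiplied by $d$ in a connected $d$-fold cover.
- **(F2)** (Mayer–Vietoris.) Let $X=X_+\cup X_-$, with $X_\pm$ connected $\pi_1$-injective subcomplexes. If each component of $X_+\cap X_-$ is $\pi_1$-injective in $X$ and $L^2$-acyclic, then $b_i^{(2)}(X)=b_i^{(2)}(X_+)+b_i^{(2)}(X_-)$.
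- **(F3)** (Poincaré duality.) If $X$ is a closed topological $n$-manifold, then $b_i^{(2)}(X)=b_{n-i}^{(2)}(X)$.
- **(F4)** (Lück [L1].) The mapping torus of a homeomorphism $\varphi$ of a finite connected complex $F$ is $L^2$-acyclic.

Fact (F4) follows at once from (F1). The $d$-fold cyclic cover is the mapping torus of $\varphi^d$, which is homotopy equivalent to a complex with twice as many cells as $F$. So $d\cdot b_i^{(2)}$ is bounded independently of $d$.

## 3. Proof of Theorem B

Regard $S^1$ as the unit circle in $\mathbb C$, and let $\square=\partial[-1,1]^2$.

**Definition.** Call $L$ *good* if $M=P_L$ can be given the structure of a closed smooth manifold, with smooth maps $h_s\colon M\to\mathbb R$ (for $s\in S$) and $f\colon M\to S^1$, such that:

- **(a)** $h_s(x)=a_s(x)\,x_s$ for some positive continuous function $a_s$;
- **(b)** at each point of $M$, the differentials of those $h_s$ that vanish there are linearly independent;
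- **(c)** $f$ restricts to a submersion on every odd-dimensional *stratum*
$$M_\sigma=\{p\in M: h_s(p)=0\text{ for all }s\in\sigma\},\qquad\sigma\subset S.$$

By (b), a nonempty stratum $M_\sigma$ is a compact submanifold of codimension $|\sigma|$. Note that $M=M_\emptyset$ is itself a stratum.

**Lemma 1.** *The suspension of a good complex is good.*

*Proof.* Let $s,t$ be the suspension points. By (P1) the new space is $M\times\square$. Identify $\square$ with $S^1$ by $u=(x_s+ix_t)/|x_s+ix_t|$. Keep the old functions, and put
$$h_s=\operatorname{Re}u,\qquad h_t=\operatorname{Im}u,\qquad f'(p,u)=f(p)\,u.$$
Conditions (a) and (b) are clear. A nonempty stratum is either $M_\sigma\times S^1$ or $M_\sigma\times\{\text{two points}\}$. On the first kind, $f'$ has nonzero derivative along $S^1$. On the second kind, (c) is inherited from $f$. ∎

**Lemma 2.** *An edge subdivision of a good complex is good.*

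*Proof.* Let $L'$ be obtained from the good complex $L$ by subdividing the edge $\{s,t\}$ with a new vertex $v$. For $\sigma\subset S\cup\{v\}$ put
$$\bar\sigma=\begin{cases}\sigma&\text{if }v\notin\sigma,\\ (\sigma\setminus\{v\})\cup\{s,t\}&\text{if }v\in\sigma.\end{cases}$$
By the definition of edge subdivision, $\sigma\in L'$ if and only if $\{s,t\}\not\subset\sigma$ and $\bar\sigma\in L$.

Let $M=P_L$ and $z=h_s+ih_t\colon M\to\mathbb C$. Define
$$M'=\{(p,u,r)\in M\times S^1\times\mathbb R : z(p)=ru\},\qquad q(p,u,r)=p.$$
On $M'$ put
$$h'_s=\operatorname{Re}u,\qquad h'_t=\operatorname{Im}u,\qquad h'_v=r,\qquad h'_w=h_w\circ q\quad(w\ne s,t,v),$$
and, for a positive integer $k$ to be chosen,
$$f'(p,u,r)=f(p)^k\,u.$$

*Step 1: $M'$ is homeomorphic to $P_{L'}$, and (a) holds.* For $x\in\mathbb R^{S\cup\{v\}}$, let $\pi(x)\in\mathbb R^S$ be obtained by multiplying $x_s$ and $x_t$ by $x_v$ and then dropping $x_v$. Then
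$$x\in P_{L'}\iff (x_s,x_t)\in\square\ \text{ and }\ \pi(x)\in P_L. \tag{$*$}$$
Indeed, either side implies that $(x_s,x_t)\in\square$ and that all coordinates of $x$ lie in $[-1,1]$. For such $x$ we have $\{s,t\}\not\subset c(x)$ and $c(\pi(x))=\overline{c(x)}$, which gives $(*)$.

For $x\in P_{L'}$ put $p=\pi(x)$ and $\zeta=a_s(p)x_s+i\,a_t(p)x_t$. Then $\zeta\neq0$ and $z(p)=x_v\zeta$, so
$$\Phi(x)=\bigl(p,\ \zeta/|\zeta|,\ |\zeta|\,x_v\bigr)$$
defines a continuous map $P_{L'}\to M'$.

Given $(p,u,r)\in M'$, exactly one point $(x_s,x_t)\in\square$ makes $\zeta$ a positive multiple of $u$. The remaining coordinates of a preimage are then forced: $x_v=r/|\zeta|$ and $x_w=p_w$ for $w\ne s,t,v$. The equation $z(p)=ru=x_v\zeta$ shows that $\pi(x)=p$, so $x\in P_{L'}$ by $(*)$. Thus $\Phi$ is bijective, and it is a homeomorphism by compactness. Condition (a) is visible in the formula for $\Phi$.

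*Step 2: $M'$ is smooth, and (b) holds.* Where $r\ne0$, the set $M'$ consists of the two smooth graphs $r=\pm|z(p)|$, $u=z(p)/r$ over $\{z\ne0\}$. There $q$ is a local diffeomorphism, $h'_s=(h_s\circ q)/r$ and $h'_t=(h_t\circ q)/r$. So (b) is inherited from $M$.

At a point $(p,u,0)$ we have $z(p)=0$. By (b) there are local coordinates $(z,y)$ on $M$ near $p$ such that every other $h_w$ vanishing at $p$ is one of the coordinates $y$. Then $M'$ is locally the smooth graph $z=ru$, with coordinates $(u,r,y)$. At most one of $\operatorname{Re}u$ and $\operatorname{Im}u$ vanishes, and its derivative along $S^1$ is then nonzero. So (b) holds here too.

*Step 3: (c) holds for large $k$.* Let $X=M'_\sigma$ be a nonempty stratum of odd dimension. Then $\sigma$ does not contain both $s$ and $t$, so there are three cases.

1. *$\sigma$ contains $v$, but neither $s$ nor $t$.* Then $X=M_{\bar\sigma}\times S^1\times\{0\}$. The map $f'$ has nonzero derivative along $S^1$, for every $k$.

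2. *$\sigma$ contains exactly one of $s,t$.* If it contains $s$, then $X$ consists of the points $(p,\pm i,\pm h_t(p))$ with $p\in M_{\bar\sigma}$ and matching signs. If it contains $t$, then $X$ consists of the points $(p,\pm1,\pm h_s(p))$ with $p\in M_{\bar\sigma}$. Either way, $X$ is two copies of the stratum $M_{\bar\sigma}$, which is therefore odd-dimensional. So $f\circ q$ is a submersion on $X$.

3. *$\sigma$ contains none of $s,t,v$.* Then $X=q^{-1}(M_\sigma)$. Where $r\ne0$, the map $q\colon X\to M_\sigma$ is a local diffeomorphism, so $f\circ q$ is a submersion there. A point $(p,u,0)$ of $X$ lies on the submanifold $M_{\sigma\cup\{s,t\}}\times\{(u,0)\}$ of $X$. This is a copy of a stratum of $M$ of odd dimension $\dim X-2$, so $f\circ q$ already has nonzero derivative along it. Hence $f\circ q$ is a submersion on all of $X$.

In cases 2 and 3, the 1-form $d\arg(f\circ q)$ is nowhere zero on the compact manifold $X$. Therefore so is
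$$d\arg f'=k\,d\arg(f\circ q)+d\arg u$$
for all large $k$. There are finitely many strata, so one $k$ works for all of them. ∎

Let $B_n=b\partial\Delta^n$. Its simplices are the chains of nonempty proper subsets of $\{0,\dots,n\}$, and $B_0=\{\emptyset\}$.

**Lemma 3.** *For $n\ge1$, the complex $B_n$ is obtained from the suspension of $B_{n-1}$ by edge subdivisions.*

*Proof.* Name the suspension points $I=\{0,\dots,n-1\}$ and $\{n\}$. Take the vertices $A$ of $B_{n-1}$ in order of non-increasing cardinality. For each one, subdivide the edge joining $\{n\}$ to $A$, and name the new vertex $A^+=A\cup\{n\}$.

Let $A_1\subset\dots\subset A_{n-1}$ be a maximal simplex of $B_{n-1}$. Its join with $I$ is untouched. Its join with $\{n\}$ is cut at the edges to $A_{n-1},\dots,A_1$, in this order. Just before the cut at $A_j$, the only piece with vertex $\{n\}$ is $\{\{n\},A_1,\dots,A_j,A_{j+1}^+,\dots,A_{n-1}^+\}$. That cut splits off
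$$C_j=\{A_1,\dots,A_j,A_j^+,\dots,A_{n-1}^+\}.$$
The piece left at the end is $C_0=\{\{n\},A_1^+,\dots,A_{n-1}^+\}$.

The simplices obtained are exactly the maximal chains of $B_n$. The joins with $I$ are the chains in which $n$ never appears, and the $C_j$ are those in which $n$ first appears in the $(j+1)$st set. ∎

**Proof of Theorem B.** The complex $\{\emptyset\}$ is good, because $P_{\{\emptyset\}}$ is a point. By Lemmas 1 and 2, $L$ is good. If $\dim P_L$ is odd, then (c) with $\sigma=\emptyset$ says that $f\colon P_L\to S^1$ is a submersion. A submersion from a closed manifold to the circle is a fiber bundle, by Ehresmann's theorem. By Lemma 3 and induction, this applies to $L=B_n$ for odd $n$. ∎

Since $P_L$ is connected, the monodromy permutes the components of the fiber cyclically. So $P_L$ is the mapping torus of the first return map on one component. That component is a closed smooth manifold, hence a finite complex, and (F4) applies.

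## 4. Proof of Theorem A

**Proposition 4.** *If $K$ is a finite simplicial complex of dimension at most $2m-1$, then $b_i^{(2)}(P_{bK})=0$ for $i>m$.*

*Proof.* The vertices of $bK$ are the nonempty simplices of $K$. Delete the odd-dimensional ones, one at a time, in order of non-increasing dimension. Consider the step at which a simplex $v$ of odd dimension $d$ is deleted from the current complex $L$. Since $L$ is a full subcomplex of $bK$, it is flag. So both $L-v$ and $\operatorname{Lk}_Lv$ are full in $L$.

All proper faces of $v$ are still present. Hence $\operatorname{Lk}_Lv\cong B_d*J$, where $J$ is spanned by the remaining simplices that properly contain $v$. By (P1),
$$P_{\operatorname{Lk}_Lv}\cong P_{B_d}\times P_J.$$
By Theorem B, the first factor is the mapping torus of some homeomorphism $\varphi$. The product is then the mapping torus of $\varphi\times\mathrm{id}$, so it is $L^2$-acyclic by (F4).

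Cut $P_L$ into the halves $x_v\ge0$ and $x_v\le0$. Each half deformation retracts onto a copy of $P_{L-v}$, by pushing $x_v$ to $\pm1$. The halves meet in a disjoint union of copies of $P_{\operatorname{Lk}_Lv}$. All these spaces are $\pi_1$-injective in $P_L$, by the same push and (P2). So (F2) gives
$$b_i^{(2)}(P_L)=2\,b_i^{(2)}(P_{L-v})\qquad\text{for all }i.$$

After all the deletions we reach a complex $E$ whose simplices are chains of simplices of $K$ with dimensions in $\{0,2,\dots,2m-2\}$. Such a chain has at most $m$ terms, so $\dim P_E\le m$. By (F1), $b_i^{(2)}(P_E)=0$ for $i>m$. The same therefore holds for $P_{bK}$. ∎

**Proof of Theorem A.** In case (2), write $n=2m$. Proposition 4 gives $b_i^{(2)}(P_L)=0$ for $i>m$, and (F3) gives the same for $i<m$. The triangulation $K$ need not be piecewise linear.

Case (1) with $n$ even is the special case $K=\partial\Delta^n$ of (2). In case (1) with $n$ odd, $P_L$ is $L^2$-acyclic by Theorem B and (F4). ∎

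## 5. Further consequences

These remarks are not used above.

1. Theorem B applies to every iterated edge subdivision of an even-dimensional octahedral sphere. By [V], these include the nerves of all odd-dimensional flag nestohedra, such as associahedra.

2. The $n$-dimensional Tomei manifold of isospectral tridiagonal matrices is commensurable with $P_{b\partial\Delta^n}$ [D1]. So every odd-dimensional Tomei manifold has a finite cover that fibers topologically over the circle.

3. For $L$ as in Theorem B with $\dim P_L$ odd, the cyclic covers given by the fibration have bounded Betti numbers over every field $\mathbb F$. By [AOS3, Theorem 3.6], the $\mathbb F$-analogues of $L^2$-Betti numbers studied in [AOS1] are infima of normalized Betti numbers of finite covers. So they vanish as well.
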